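\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Oplax}{Oplax}
\DeclareMathOperator{\Icon}{Icon}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Un}{{\textstyle\int}}
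\newcommand{\lto}{\rightsquigarrow}
\newcommand{\ol}{\overline}

\title{Comparing lax functors of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that two definitions of an oplax normalised functor of $(\infty,n)$-categories agree for every $2\le n\le\omega$. The first is that of Gaitsgory and Rozenblyum, applied to complete Segal objects in $(\infty,n-1)$-categories. The second is that of Gagna, Harpaz and Lanari, applied to $n$-complicial sets. The case $n=2$ is due to Abell\'an.

In model-independent terms, oplax normalised functors are the maps of Street nerves, taken as simplicial spaces, that preserve thin simplices in all dimensions at least three. None of these conditions can be dropped. We also obtain a complicial description of oplax functors that are not normalised.

The main tool is a gluing construction, which turns an oplax functor of either kind into a span of ordinary functors.
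\end{abstract}

\tableofcontents

\section{Introduction}

Higher categories come in two families of models. In the first, an $(\infty,n)$-category is a category object in $(\infty,n-1)$-categories. In the second, it is a simplicial set with distinguished \emph{thin} simplices, subject to lifting properties. Loubaton \cite{Lo1} proved that the two families give the same homotopy theory for all $n\le\omega$.

An equivalence of homotopy theories only identifies ordinary functors. Each family also has its own notion of an oplax functor, which preserves composition up to a comparison cell $F(g\circ f)\Rightarrow F(g)\circ F(f)$. This raises some questions:
\begin{itemize}
\item Do the two notions agree in every dimension?
\item Which maps of simplicial nerves are oplax functors?
\item Can the simplicial models describe oplax functors that do not preserve identities?
\end{itemize}
For $n=2$ and normalised functors, the first question was answered by Abell\'an \cite[Theorem 1]{Ab}. His theorem links the Gray tensor product of \cite{GR} to the other known constructions; see \cite{LR} for the current picture. In this paper we answer all three questions. More precisely:
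\begin{enumerate}
\item We extend the comparison to all $2\le n\le\omega$ in Theorem \ref{i:main}.
\item We characterise oplax normalised functors among maps of Street nerves in Theorem \ref{i:nerve}, and show that the characterisation is sharp.
\item We remove the normalisation hypothesis in Theorem \ref{i:un}.
\end{enumerate}

\subsection{Oplax normalised functors of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}

View an $(\infty,n)$-category $C$ as a complete Segal object $\Delta^\op\to\Cat_{(\infty,n-1)}$, with associated cartesian fibration $\Un C\to\Delta$. Following Gaitsgory and Rozenblyum \cite{GR}, an \emph{oplax normalised functor} $C\lto D$ is a functor $\Un C\to\Un D$ over $\Delta$ that preserves cartesian arrows over surjections and over interval inclusions. These are the morphisms of an $(\infty,1)$-category $\Cat^\oplax_{(\infty,n)}$.

Those from $C$ to $D$ form an $(\infty,n-1)$-category $\Oplax(C,D)$. Its arrows are the \emph{icons} \cite{La2}, called opglobular transformations in \cite{Ab}. We write $\Icon(C,D)$ for the full subcategory of ordinary functors.

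\subsubsection{Oplax normalised functors of complicial sets}

Let $C$ be a saturated $n$-complicial set. We define $\ol C$ by keeping the underlying simplicial set and changing the thin simplices as follows:
\begin{itemize}
\item A thin triangle $\sigma$ stays thin if and only if $d_0\sigma$ or $d_2\sigma$ is thin.
\item In every other dimension the thin simplices are unchanged.
\end{itemize}
An oplax normalised functor of complicial sets is a stratified map $\ol C\to D$. For $n=2$ this is the definition of Gagna, Harpaz and Lanari \cite{GHL}. We obtain an $(\infty,1)$-category $\Comp_n^\oplax$. Write $|X|$ for the higher category presented by a stratified simplicial set $X$. Our main theorem appears below as Corollary \ref{cor:main}.

\begin{thmi}\label{i:main}
Let $2\le n\le\omega$. The equivalence between $n$-complicial sets and $(\infty,n)$-categories extends to an equivalence
\[
\Comp_n^\oplax\simeq\Cat^\oplax_{(\infty,n)}.
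\]
Moreover, for every $n$-complicial set $C$ there is an oplax normalised functor $|C|\lto|\ol C|$ which induces, for every $(\infty,n)$-category $D$, an equivalence of $(\infty,n-1)$-categories
\[
\Icon(|\ol C|,D)\xrightarrow{\ \simeq\ }\Oplax(|C|,D).
\]
\end{thmi}

Thus $\ol C$ presents the classifier of oplax normalised functors out of $C$. For a model-independent study of lax functor classifiers when $n=2$, see Glo{\ss}ner \cite{Gl}.

The second part of the theorem is our comparison of $2$-morphisms and higher cells. For $n=2$, Abell\'an also describes these by an explicit cylinder on $\ol C$, and states his result as an equivalence of $(\infty,2)$-categories. We do not construct such a cylinder for general $n$.

\subsection{The Street nerve}

Let $\Or_k$ be the $k$-th oriental \cite{Str}. The \emph{Street nerve} of $C$ is the simplicial space $NC_k=\Map(\Or_k,C)$. A simplex is thin if it sends the top cell of $\Or_k$ to an invertible cell. We deduce Theorem \ref{i:main} from the following result (Theorem \ref{thm:nerve}).

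\begin{thmi}\label{i:nerve}
The Street nerve extends to oplax normalised functors. For all $(\infty,\omega)$-categories $C$ and $D$, it identifies the space of oplax normalised functors $C\lto D$ with the space of those maps of simplicial spaces $NC\to ND$ which preserve thin $k$-simplices for every $k\ge3$.
\end{thmi}

\begin{cori}\label{i:cor}
The Street nerve is a fully faithful functor from $\Cat^\oplax_{(\infty,2)}$ to simplicial spaces. For $3\le k\le n$, there is a map between nerves of $(\infty,n)$-categories which preserves thin simplices in every dimension except $k$, and which is not induced by an oplax normalised functor.
\end{cori}

The first assertion is the homotopical version of the nerve theorem for bicategories \cite{Du,BFB}. The embedding constructed in \cite{Ab} takes values in simplicial $(\infty,1)$-categories, and the corollary shows that their underlying spaces suffice.

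Our oplax functors restrict to ordinary functors on mapping categories. Gagna \cite{Ga} has compared a more general notion, oplax also for the higher compositions, with maps of nerves of strict $3$-categories. We do not treat that notion here.

\subsection{Oplax functors without normalisation}

If we only ask that cartesian arrows over interval inclusions be preserved, we obtain a larger category $\Oplax^{\mathrm{un}}(C,D)$. Its objects carry comparison cells $F(\id)\Rightarrow\id$ which need not be invertible.

Let $\mathbb E$ be the $2$-category with one object whose mapping category is the poset $\{e<1\}$, with composition given by the minimum. Its nerve is the Catalan simplicial set of \cite{BGLS}. For a complicial set $C$, let $C^+\subset C\times N\mathbb E$ consist of the simplices $(x,t)$ with the following property: a face of $x$ of positive dimension is thin whenever $t$ labels the edge from its first to its last vertex by $1$. The next result is Theorem \ref{thm:un}.

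\begin{thmi}\label{i:un}
For $2\le n\le\omega$, every $n$-complicial set $C$ and every $(\infty,n)$-category $D$, there is an equivalence
\[
\Oplax^{\mathrm{un}}(|C|,D)\simeq\Icon\bigl(|\ol{C^+}|,D\bigr).
\]
\end{thmi}

The idea of adjoining a new unit is classical, and the case where $C$ is a point and $D$ is a bicategory is treated in \cite{BGLS,Bu}.

\subsection{The gluing construction}

Given $F\colon C\lto D$, consider the category $G_F$ whose $1$-cells are triples $(c,d,Fc\Rightarrow d)$. Its projections $C\leftarrow G_F\to D$ are ordinary functors, and $F$ can be recovered from this span by taking local left adjoints to the first projection. This is Artin gluing combined with doctrinal adjunction; see \cite{Ke,La1} for the classical theory.

Our main observation is that the same construction works for a simplicial map as in Theorem \ref{i:nerve}. The result satisfies the complicial lifting properties, so it is a higher category by Loubaton's theorem. Both kinds of oplax functor are then described by the same spans. The argument does not use the results of \cite{Ab}.

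\subsection{Organization of the paper}

Section \ref{s:prelim} recalls the two models and the results we use. Section \ref{s:lift} contains the lifting arguments, and Section \ref{s:glue} carries out the gluing construction in both models. In Section \ref{s:nerve} we prove Theorems \ref{i:main} and \ref{i:nerve}, and in Section \ref{s:un} we prove Theorem \ref{i:un}.

\section{Preliminaries}\label{s:prelim}

We write $\Cat_\omega$ for the $(\infty,1)$-category of $(\infty,\omega)$-categories, modelled by complete Segal $\Theta$-spaces, and call its objects \emph{$\omega$-categories}. The $(\infty,n)$-categories form a full subcategory, so it suffices to treat $n=\omega$. The word \emph{functor} on its own always means an ordinary functor. Until Section \ref{s:un}, all oplax functors are normalised.

\subsection{Complete Segal objects}

The category $\Cat_\omega$ is cartesian closed, with internal hom $\Fun$. We identify an $\omega$-category $C$ with a simplicial object $C_\bullet$ of $\Cat_\omega$ such that:
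\begin{itemize}
\item $C_0$ is a space and the Segal condition holds;
\item the Segal space $\Map(K,C_\bullet)$ is complete for every $K\in\Cat_\omega$, or equivalently when $K$ is a point.
\end{itemize}
See \cite{Lo2} and \cite[\S2]{JFS}. The fibres of $C_1\to C_0\times C_0$ are the mapping categories $C(x,y)$. For parallel $1$-cells $c,c'$ we abbreviate $C(x,y)(c,c')$ to $C(c,c')$. For arrows $\alpha\colon a_0\to a_1$ and $\alpha'\colon a_0'\to a_1'$ of an $\omega$-category $A$, we have the usual formula
\begin{equation}\label{eq:arrow}
\Fun([1],A)(\alpha,\alpha')\simeq A(a_0,a_0')\times_{A(a_0,a_1')}A(a_1,a_1').
\end{equation}

An arrow $x\to y$ of an $\omega$-category $E$ over $\Delta$ is \emph{cartesian} if, for every $z$, the map $E(z,x)\to E(z,y)$ is the base change of the corresponding map of hom sets of $\Delta$. By straightening \cite{Nu,Lo2}, simplicial objects of $\Cat_\omega$ and their maps are the same as cartesian fibrations over $\Delta$ and functors over $\Delta$ preserving cartesian arrows. In the total category $\Un C$, the arrows $x\to y$ over $u\colon[j]\to[k]$ form the $\omega$-category $C_j(x,u^*y)$.

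\begin{definition}
A map of $\Delta$ is \emph{idle} if it is a surjection followed by an interval inclusion. We let $\Oplax(C,D)\subset\Fun_{/\Delta}(\Un C,\Un D)$ be the full subcategory of functors preserving cartesian arrows over idle maps. We write $\Nat(F,F')$ for the space of arrows, or icons, $F\Rightarrow F'$ in it.
\end{definition}

\begin{remark}\label{rem:cotensor}
For $K\in\Cat_\omega$, the formula $(D^K)_k=\Fun(K,D_k)$ defines an $\omega$-category. Its total category is $\Fun(K,\Un D)\times_{\Fun(K,\Delta)}\Delta$, and cartesian arrows are detected pointwise. Hence
\[
\Map(K,\Oplax(C,D))\simeq\Oplax(C,D^K)^\simeq,\qquad \Map(K,\Icon(C,D))\simeq\Map(C,D^K).
\]
The category $D^{[1]}$ has the same objects as $D$, and its mapping categories are $\Fun([1],D(x,y))$. By \eqref{eq:arrow}, a cell of $D^{[1]}$ of dimension at least $2$ is invertible if and only if its images under $\ev_0,\ev_1\colon D^{[1]}\to D$ are.
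\end{remark}

\begin{remark}\label{rem:space}
An oplax functor $F$ out of a space $S$ is a functor. Indeed, $\Un S=\Delta\times S$. The composite of any arrow with the arrow over $[k]\to[0]$ lies over a surjection, so $F$ preserves all cartesian arrows by cancellation. It follows that $\Oplax(S,D)$ is the space $\Map(S,D_0)$. In particular, the component of an icon at an identity $1$-cell is invertible.
\end{remark}

\subsection{Complicial sets}

A \emph{stratified simplicial set} is a simplicial set with a set of \emph{thin} simplices of positive dimension, containing the degenerate ones. We give $\Delta^k$ the minimal stratification. In $\Delta^k_t$ the top simplex is also thin, and in $\Delta^k_\sharp$ every simplex of positive dimension is thin. In $\Delta^k_i$ the thin nondegenerate simplices are those containing $\{i-1,i,i+1\}\cap[k]$. The \emph{long edge} of a simplex joins its first and last vertices.

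\begin{definition}\label{def:anodyne}
A (saturated) \emph{complicial set} is a stratified simplicial set with the extension property against the following \emph{elementary anodyne maps}:
\begin{itemize}
\item[(A1)] The horns $\Lambda^k_i\to\Delta^k_i$ for $k\ge1$, where the source has the induced stratification.
\item[(A2)] For $k\ge2$, the maps which make the $i$-th face of $\Delta^k_i$ thin once the faces $i\pm1$ are thin.
\item[(A3)] The maps $\Delta^l\star\Delta^3_{\mathrm{eq}}\star\Delta^m\to\Delta^l\star\Delta^3_\sharp\star\Delta^m$ for $l,m\ge-1$. In $\Delta^3_{\mathrm{eq}}$, the edges $02$ and $13$ and all simplices of dimension at least $2$ are thin.
\end{itemize}
It is \emph{$n$-complicial} if all simplices of dimension greater than $n$ are thin.
\end{definition}

The oriental $\Or_k$ is the strict $\omega$-category freely generated by one \emph{atom} for each face of $\Delta^k$. For $k\ge2$, the $1$-dimensional source of its top cell is the long edge. We write $\Db^k$ for the $k$-globe. We use the following known results.

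\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item Stratified simplicial sets carry a cartesian model structure whose cofibrations are the monomorphisms and whose fibrant objects are the complicial sets. Elementary anodyne maps are weak equivalences \cite{Ve1,OR1,Lo1}.
\item Its underlying $(\infty,1)$-category is $\Cat_\omega$, and the $n$-complicial sets correspond to the $(\infty,n)$-categories \cite{Lo1}. The equivalence is the one of \cite{OR2}, which sends an object of $\Theta$ to its Street nerve. Since the stratified Street nerve is fully faithful on strict $\omega$-categories \cite{Ve2}, the nerve of any gaunt $\omega$-category represents that $\omega$-category.
\item The map from $\Delta^k$ to the Street nerve of $\Or_k$ is a weak equivalence \cite{Ma}.
\item The pushouts along the maps $\partial\Db^m\to\Db^m$ which build an oriental, or a subcomplex of one, from its atoms are pushouts in $\Cat_\omega$ \cite[Theorem B]{Ca}.
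\end{enumerate}
\end{theorem}

We write $|X|$ for the image of $X$ in $\Cat_\omega$.

\begin{lemma}\label{lem:cells}
We have $|\Delta^k|\simeq\Or_k$ naturally in $[k]$, and $\Or_k$ is obtained from $|\partial\Delta^k|$ by attaching its top cell along $\partial\Db^k\to\Db^k$. A $k$-simplex of a complicial set $C$ is thin if and only if the corresponding functor $\Or_k\to|C|$ inverts the top cell.
\end{lemma}
\begin{proof}
The first claim follows from parts 2 and 3 of Theorem \ref{thm:known}. By part 4 and induction, for each simplicial subset $X\subset\Delta^k$ the category $|X|$ is the subcomplex of $\Or_k$ generated by $X$: both are built by attaching one globe for each nondegenerate simplex. This gives the second claim.

Thinness is invariant under homotopy, because the evaluations $C^{\Delta^1_\sharp}\to C$ are trivial fibrations. If the top cell is inverted, the functor factors through the $(\infty,k-1)$-category $\Or_k\amalg_{\Db^k}\Db^{k-1}$. This is represented by a complicial set all of whose $k$-simplices are thin, so our simplex is thin. Conversely, a thin $k$-simplex lies in the $(k-1)$-core of $C$, which consists of the simplices whose faces of dimension at least $k$ are all thin. The core is a $(k-1)$-complicial set \cite{Ve1,Ri}, so the top cell is inverted.
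\end{proof}

\subsection{A comparison of models}

A \emph{stratified simplicial space} is a simplicial space with a union of \emph{thin} components in each positive degree, containing the degenerate simplices. The mapping space between two such objects consists of the simplicial maps preserving thinness. Stratified simplicial spaces also appear in \cite{OR1,GH}; we include the few facts we need.

We define $\ol X$ as in the introduction for any stratified simplicial space $X$. If $K=\ol K$, then every map $K\to X$ factors through $\ol X$.

For a complicial set $C$, the nerve $N|C|$ is modelled by the Reedy fibrant bisimplicial set
\[
NC_{k,m}=\Hom(\Delta^k\times\Delta^m_\sharp,C).
\]
Its $m$-th row is $C^{\Delta^m_\sharp}$. Evaluation at a vertex is a trivial fibration $C^{\Delta^m_\sharp}\to C$, and so reflects thinness. For a stratified simplicial set $K$, it follows that $\Map(K,NC)$ is the Kan complex $\Hom(K\times\Delta^\bullet_\sharp,C)$, which computes $\Map(|K|,|C|)$.

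\begin{definition}
The Kan-enriched category $\Comp_n^\oplax$ has the $n$-complicial sets as objects. Its mapping complexes are $\Hom(\ol C\times\Delta^\bullet_\sharp,D)=\Hom(\ol C\times\Delta^\bullet_\sharp,\ol D)$.
\end{definition}

\begin{lemma}\label{lem:rows}
For complicial sets $C$ and $D$, restriction to the zeroth row gives equivalences
\[
\Map(NC,ND)\simeq\Map(|C|,|D|),\qquad \Map(\ol{NC},ND)\simeq\Map(|\ol C|,|D|).
\]
Thus $N$ embeds $\Cat_\omega$ fully faithfully in stratified simplicial spaces, and $C\mapsto\ol{NC}$ does the same for $\Comp_\omega^\oplax$.
\end{lemma}
\begin{proof}
The object $NC$ is the geometric realisation of its rows. The same holds for $\ol{NC}$, whose rows are $\ol{C^{\Delta^m_\sharp}}$. A trivial fibration is a trivial Kan fibration that reflects thinness, so it remains one after applying $\ol{(-)}$. Hence in both cases $\Map(-,ND)$ sends the diagram of rows to a constant diagram. This gives the two equivalences. Finally, the enriched functor $N$ acts on mapping spaces by sections of these equivalences.
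\end{proof}

\begin{lemma}\label{lem:three}
A map of simplicial spaces $NC\to ND$ is a stratified map $\ol{NC}\to ND$ if and only if it preserves thin simplices of dimension at least $3$.
\end{lemma}
\begin{proof}
By completeness, every thin edge of $NC$ lies in the component of a degenerate edge. A thin triangle is determined up to equivalence by its faces $d_0$ and $d_2$. So every thin triangle of $\ol{NC}$ lies in the component of a degenerate triangle. Such simplices are preserved by any simplicial map.
\end{proof}

\begin{lemma}\label{lem:recognition}
Let $X$ be a stratified simplicial space such that:
\begin{enumerate}
\item $\Map(K',X)\to\Map(K,X)$ is surjective on components for each elementary anodyne map $K\to K'$;
\item $\Map(\Delta^k,X)\to\Map(\Delta^k\times\Delta^m_\sharp,X)$ is an equivalence for all $k$ and $m$.
\end{enumerate}
Then the zeroth row $G$ of a Reedy fibrant model of $X$ is a complicial set, and $X\simeq NG$.
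\end{lemma}
\begin{proof}
The maps in (1) are Kan fibrations, so they are surjective on vertices. Hence $G$ is complicial.

For fixed $k$, the simplicial object $[m]\mapsto\Map(\Delta^k\times\Delta^m_\sharp,X)$ in Kan complexes is Reedy fibrant. By (2) it is a simplicial resolution of $X_k$, and its simplicial set of vertices is $NG_k$. So $X_k$ and $NG_k$ both map by weak equivalences to its diagonal \cite[Proposition 5.4.7]{Ho}. These maps are natural in $[k]$ and agree on the common set of vertices $G_k$, so they respect thinness.
\end{proof}

\section{The main lifting arguments}\label{s:lift}

In this section we show that lifting problems for simplices are controlled by their long edges.

\begin{definition}
Let $r\colon E\to B$ be a functor. A $1$-cell $e$ of $E$ is \emph{$r$-initial} if $E(e,e')\to B(re,re')$ is an equivalence for every $1$-cell $e'$ parallel to $e$. We call $r$ a \emph{local coreflection} if:
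\begin{itemize}
\item it is an equivalence on spaces of objects;
\item every $1$-cell of $B$ has an $r$-initial lift;
\item every identity $1$-cell of $E$ is $r$-initial.
\end{itemize}
\end{definition}

The functor $r$ is fully faithful on the $r$-initial objects of $E(x,y)$. So the space of $r$-initial lifts of a $1$-cell, with given endpoints, is empty or contractible.

\begin{lemma}\label{lem:initial}
A $1$-cell $e$ is $r$-initial if and only if, for every $m\ge2$, each lifting problem of $\partial\Delta^m\to\Delta^m$ against $Nr$ with long edge $e$ has a contractible space of solutions. In that case, for $m\ge3$, an $m$-simplex with long edge $e$ is thin if and only if its image under $r$ is thin.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cells}, such a lifting problem has the same solutions as a lifting problem of $\partial\Db^m\to\Db^m$ with $1$-dimensional source $e$. This is in turn a lifting problem of $\partial\Db^{m-2}\to\Db^{m-2}$ against $E(e,e')\to B(re,re')$, for some $e'$. This proves the direct implication. For $m\ge3$, the top cell is a cell of positive dimension in $E(e,e')$, which gives the claim about thinness.

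A functor with unique lifts against all the maps $\partial\Db^j\to\Db^j$ is an equivalence. So for the converse it suffices to show that every globular lifting problem with source $e$ arises in this way. This follows once the top cell $\Db^m\to\Or_m$ has a retraction, since a retraction restricts to the $(m-1)$-cores $|\partial\Delta^m|\to\partial\Db^m$.

We define a retraction on Steiner's chain complexes \cite{Ste}. For $j<m$, let $(a_j,b_j)$ be the $j$-source and $j$-target of $\Db^m$, in this order if $j$ is even and in the opposite order if $j$ is odd. Send $(0,\dots,m)$ to the top cell and, for $j<m$, put
\[
(0,\dots,j)\mapsto a_j,\qquad (0,\dots,j-1,l)\mapsto b_j\quad(l>j).
\]
Send all other simplices to zero. For $l\ge j\ge1$, the boundary of $(0,\dots,j-1,l)$ maps to $(-1)^{j-1}(b_{j-1}-a_{j-1})$, which is the target minus the source. For any other $j$-simplex, the faces $d_{j-1}$ and $d_j$ have the same image and the remaining faces map to zero. So this is a map of augmented directed complexes.
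\end{proof}

\begin{definition}
Let $X$ be a simplicial subset of some $\Delta^k$, stratified so that its nondegenerate thin simplices have dimension at least $3$. Let $A\subset X$ have the induced stratification. The pair $(X,A)$ is \emph{admissible} if $A$ contains every vertex of $X$, and every simplex of $X$ whose long edge lies in $A$.
\end{definition}

For example, the pair is admissible when $A$ is the set of vertices of $X$.

\begin{proposition}\label{prop:lifting}
Let $(X,A)$ be admissible, and consider a lifting problem of $|A|\to|X|$ against $r\colon E\to B$. Suppose that every edge of $X$ outside $A$ has an $r$-initial lift with the prescribed endpoints. Then the space of solutions which send all these edges to $r$-initial $1$-cells is contractible.
\end{proposition}
\begin{proof}
Attach the nondegenerate simplices outside $A$ in order of dimension. For an edge, the space of choices is contractible. For a simplex of higher dimension, the long edge lies outside $A$ and has therefore been sent to an $r$-initial $1$-cell. By Lemma \ref{lem:initial} the space of choices is again contractible, and the lift is thin whenever this is required.
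\end{proof}

\begin{proposition}\label{prop:sections}
Let $p\colon G\to C$ be an equivalence on objects such that every $1$-cell has a $p$-initial lift.
\begin{enumerate}
\item The full subcategory $\Un^{\mathrm{in}}G\subset\Un G$ on the chains of $p$-initial $1$-cells maps by an equivalence to $\Un C$.
\end{enumerate}
If $p$ is a local coreflection, then the following spaces are contractible:
\begin{enumerate}\setcounter{enumi}{1}
\item the space of oplax sections $C\lto G$ of $p$ sending all $1$-cells to $p$-initial ones;
\item the space of simplicial sections $NC\to NG$ of $Np$ sending all edges to $p$-initial ones.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $e\in G_j$ be a chain of $p$-initial $1$-cells. The map $G_j\to C_j$ lies over the space $G_0^{j+1}\simeq C_0^{j+1}$, and on fibres it is a product of the functors $G(x,y)\to C(px,py)$. Hence $G_j(e,e')\to C_j(pe,pe')$ is an equivalence for all $e'$. Taking $e'=u^*e''$ shows that $\Un^{\mathrm{in}}G\to\Un C$ is fully faithful. It is essentially surjective by hypothesis, which proves (1).

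Suppose that identities are $p$-initial. Then $\Un^{\mathrm{in}}G$ is closed under $u^*$ for idle $u$, so the inverse of the equivalence in (1) is an oplax functor. Conversely, a section as in (2) preserves restriction to intervals, so it factors through $\Un^{\mathrm{in}}G$. This proves (2).

For (3), the simplices all of whose edges are $p$-initial form a simplicial subspace of $NG$. It maps by an equivalence to $NC$, by Proposition \ref{prop:lifting} for $\Delta^k$ and its set of vertices.
\end{proof}

We call the sections in (2) and (3) \emph{initial sections}.

\section{The gluing construction}\label{s:glue}

In this section we associate a span of functors first to an oplax functor and then to a map of nerves.

\subsection{Gluing along an oplax functor}

For $F\colon C\lto D$, form the pullback along $\ev_0$
\[
\Un G_F:=\Un C\times_{\Un D}\Un D^{[1]}.
\]
Its objects are pairs $(c,\alpha\colon Fc\to d)$ with $\alpha$ lying over an identity of $\Delta$. We set $p(c,\alpha)=c$ and $q(c,\alpha)=d$.

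\begin{proposition}\label{prop:glue}
The category $\Un G_F$ is the total category of an $\omega$-category $G_F$, with the following properties:
\begin{enumerate}
\item An arrow of $\Un G_F$ is cartesian if and only if its images under $p$ and $q$ are. In particular, $p$ and $q$ are functors, and the projection to $D^{[1]}$ is an oplax functor.
\item The functor $p$ is a local coreflection. A $1$-cell $(c,\alpha)$ is $p$-initial if and only if $\alpha$ is invertible.
\item The formula $c\mapsto(c,\id_{Fc})$ defines an initial section $s$ of $p$, and $qs=F$.
\item A cell of $G_F$ of dimension at least $2$ is invertible if and only if its images under $p$ and $q$ are.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:arrow} we have
\begin{equation}\label{eq:comma}
\Un G_F\bigl((c,\alpha),(c',\alpha')\bigr)\simeq\Un C(c,c')\times_{\Un D(Fc,d')}\Un D(d,d').
\end{equation}
An arrow whose images under $p$ and $q$ are cartesian induces equivalences on each of the three terms, over any given map of $\Delta$. So it is cartesian. There are enough such arrows: given $(c,\alpha)$ and $u$, factor $F(u^*c)\to Fc\to d$ through $u^*d\to d$. Thus $\Un G_F$ is a cartesian fibration and (1) holds.

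Over idle maps $F$ preserves cartesian arrows, so there the simplicial object $G_F$ is the pullback $C\times_DD^{[1]}$. It follows that $G_F$ satisfies the Segal condition and that $(G_F)_0\simeq C_0$.

For completeness, regard $C_0$ as a constant simplicial object. The map $C_0\to C$ induces an equivalence on spaces of invertible $1$-cells, and hence so does $C_0\times_CG_F\to G_F$. By Remark \ref{rem:space}, its source is a pullback $C_0\times_DD^{[1]}$ of $\omega$-categories along functors, so it is complete. Therefore $G_F$ is complete.

Formula \eqref{eq:comma} also holds inside the mapping categories of $G_F$, which gives (4). If $\alpha$ is invertible, its right-hand side reduces to $C(c,c')$, so $(c,\alpha)$ is $p$-initial. The converse follows from the uniqueness of initial lifts. Identity $1$-cells have invertible $\alpha$, since degeneracies are idle. This proves (2), and (3) follows from (1) and (2).
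\end{proof}

By (1), a functor $Z\to G_F$ is the same as a pair of functors $x\colon Z\to C$ and $v\colon Z\to D$ together with an icon $Fx\Rightarrow v$.

\subsection{Extending icons}

For oplax functors out of $|X|$ and $A\subset X$, we write $\Nat_A$ for the space of icons between their restrictions to $|A|$.

\begin{proposition}\label{prop:extend}
Let $(X,A)$ be admissible and let $H\colon|X|\lto D$ be an oplax functor.
\begin{enumerate}
\item Let $\theta_A$ be an icon from the restriction of $H$ to a functor $|A|\to D$. Consider the extensions of $\theta_A$ to an icon $\theta\colon H\Rightarrow u$ such that $u$ is a functor and $\theta$ is invertible at the edges outside $A$. The space of these extensions is contractible.
\item For such a $\theta$ and any functor $v\colon|X|\to D$, composition with $\theta$ gives an equivalence
\[
\Nat_X(u,v)\xrightarrow{\ \simeq\ }\Nat_X(H,v)\times_{\Nat_A(H,v)}\Nat_A(u,v).
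\]
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is Proposition \ref{prop:lifting} applied to $p\colon G_H\to|X|$.

For (2), form the pullback $G_H\times_DD^{[1]}$ along $q$ and $\ev_0$, and define
\[
r\colon G_H\times_DD^{[1]}\longrightarrow G_H\times_{|X|}G_H,\qquad (c,\alpha,\beta)\mapsto\bigl((c,\alpha),(c,\beta\alpha)\bigr).
\]
This is a functor by Proposition \ref{prop:glue}(1). Together with $\theta$, a point of the right-hand side in (2) defines a lifting problem of $|A|\to|X|$ against $r$. The fibre over that point is the space of solutions.

At an edge outside $A$, the $2$-cell $\alpha$ is invertible. So the edge has an essentially unique lift $(c,\alpha,\beta)$. Write $d$ for the target of $\beta$, and let $(c',\alpha',\beta')$ be a parallel $1$-cell with $\beta'$ having target $d'$. By \eqref{eq:arrow} and \eqref{eq:comma}, the category of maps between these two $1$-cells is
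\[
|X|(c,c')\times_{D(Hc,d')}D(d,d'),
\]
both before and after applying $r$. Hence the lift is $r$-initial. By Proposition \ref{prop:lifting}, the space of solutions is contractible.
\end{proof}

The next result is the point where the two models meet. It says that icons extend over an inner horn as soon as the distinguished triangle is thin in the target.

\begin{proposition}\label{prop:horn}
Let $0<i<k$, and put $K=\ol{\Delta^k_i}$ and $L=\ol{\Lambda^k_i}$. Let $u,v\colon|K|\to D$ be functors such that $v$ sends the triangle $T=\{i-1,i,i+1\}$ to a thin triangle. Then $\Nat_K(u,v)\to\Nat_L(u,v)$ is surjective on components.
\end{proposition}
\begin{proof}
Suppose first that $k=2$. Write $\mu$ and $\nu$ for the images of the $2$-cell of $\Or_2$ under $u$ and $v$, and let $\alpha$ be the horizontal composite of the two given components. We need a component $\gamma$ at the long edge and an equivalence $\nu\gamma\simeq\alpha\mu$. Since $\nu$ is invertible, we can take $\gamma=\nu^{-1}\alpha\mu$.

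Now let $k\ge3$, and let $A$ be the union of $T$ and all the vertices. Then $A\subset L$. As $T$ is an interval of $[k]$, both $(K,A)$ and $(L,A)$ are admissible. We show that our map is an equivalence on the fibres over each $\theta_A\in\Nat_A(u,v)$.

By Proposition \ref{prop:extend}(1), we can extend $\theta_A$ to an icon $\theta\colon u\Rightarrow u'$ on $K$ which is invertible at the edges outside $A$. Note that $u'$ and $v$ agree on $A$. By Proposition \ref{prop:extend}(2) for both pairs, the map on fibres over $\theta_A$ is the map induced by
\[
\Nat_K(u',v)\to\Nat_L(u',v)
\]
on fibres over the identity of $\Nat_A(u',v)$. It suffices to show that this last map is an equivalence.

Both $u'$ and $v$ send $T$ to a thin triangle. By Remark \ref{rem:cotensor}, so does every icon between them, viewed as a map to $ND^{[1]}$. Hence $\Nat_K(u',v)$ is the fibre of
\[
\Map(\Delta^k_i,ND^{[1]})\to\Map(\Delta^k_i,ND)^2
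\]
over $(u',v)$, and $\Nat_L(u',v)$ is the corresponding fibre for $\Lambda^k_i$. These agree because $\Lambda^k_i\to\Delta^k_i$ is a weak equivalence.
\end{proof}

\subsection{Gluing along a map of nerves}

Let $f\colon\ol{NC}\to ND$ be a stratified map. Form the pullback of simplicial spaces along $\ev_0$
\[
X_f:=NC\times_{ND}ND^{[1]}.
\]
Let $p$ and $t$ be the projections to $NC$ and $ND^{[1]}$, and put $q=\ev_1t$. We stratify $X_f$ as follows:
\begin{itemize}
\item An edge is thin if its images under $p$ and $t$ are thin.
\item A simplex of dimension at least $2$ is thin if its images under $p$ and $q$ are thin.
\end{itemize}

\begin{theorem}\label{thm:glue}
There is an $\omega$-category $G_f$ with $X_f\simeq NG_f$. The maps $p$ and $q$ are the nerves of functors, and $p$ is a local coreflection. The section $s$ of $p$ induced by the diagonal $D\to D^{[1]}$ is an initial section, and $qs=f$.
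\end{theorem}
\begin{proof}
The maps $p$ and $q$ are stratified. We start with an observation:
\begin{itemize}
\item[$(*)$] If $g\colon K\to X_f$ is stratified and $pg$ factors through $\ol{NC}$, then $tg$ is stratified.
\end{itemize}
Indeed, $tg$ preserves thin edges by definition. In higher dimensions we apply Remark \ref{rem:cotensor}, since both $\ev_0tg=fpg$ and $\ev_1tg=qg$ are stratified. It follows that, when $K=\ol K$,
\begin{equation}\label{eq:pb}
\Map(K,X_f)\simeq\Map(K,NC)\times_{\Map(K,ND)}\Map(K,ND^{[1]}).
\end{equation}
Formula \eqref{eq:pb} applies to $\Delta^k\times\Delta^m_\sharp$, and gives condition (2) of Lemma \ref{lem:recognition}. We verify condition (1) case by case.

\begin{itemize}
\item \emph{Outer horns.} Every nondegenerate thin triangle of $\Delta^k_0$ has a thin face $d_2$, and every one of $\Delta^k_k$ has a thin face $d_0$. So \eqref{eq:pb} applies to the horn and to the simplex, and the extension exists.

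\item \emph{Inner horns.} Given $g\colon\Lambda^k_i\to X_f$, extend $pg$ and $qg$ to maps $x\colon\Delta^k_i\to NC$ and $v\colon\Delta^k_i\to ND$. Then $u=fx$ is stratified on $\ol{\Delta^k_i}$. By $(*)$, the map $tg$ is an icon $u\Rightarrow v$ on $\ol{\Lambda^k_i}$. It extends to $\ol{\Delta^k_i}$ by Proposition \ref{prop:horn}. We obtain a $k$-simplex of $X_f$ extending $g$. It is stratified on $\Delta^k_i$, because $x$ and $v$ are and $\Delta^k_i$ has no nondegenerate thin edges.

\item \emph{Maps $K\to K'$ of type (A2) or (A3).} These are bijective on simplices. Given $g\colon K\to X_f$, both $pg$ and $qg$ are stratified on $K'$. So $g$ preserves the new thin simplices of dimension at least $2$. For the new thin edges, it suffices to treat (A2) with $k=2$ and (A3) with $l=m=-1$. In these cases every edge of $K'$ is thin, so $pg$ factors through $\ol{NC}$. By $(*)$, the map $tg$ is stratified on $K$, and hence on $K'$. So the new edges are sent to thin edges.
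\end{itemize}

Thus $X_f\simeq NG_f$, and $p$ and $q$ come from functors by Lemma \ref{lem:rows}.

As a map of simplicial spaces, $p$ is a base change of the nerve of $\ev_0\colon D^{[1]}\to D$. In particular, it is an equivalence on objects. Identity $2$-cells are $\ev_0$-initial, by Proposition \ref{prop:glue} for $F=\id_D$. The criterion of Lemma \ref{lem:initial} is stable under base change, so $s$ sends every edge to a $p$-initial one. Finally, every identity $1$-cell of $G_f$ is in the image of $s$, because $s$ is a simplicial map and an equivalence on vertices.
\end{proof}

\section{The Street nerve of an oplax functor}\label{s:nerve}

In this section we extend $N$ to oplax functors and prove the comparison. The composite of a simplex $\Or_k\to C$ with an oplax functor is only an oplax functor, so we first need a description of $NC$ that allows for this.

\begin{definition}
Let $W_k(C)$ be the $(\infty,1)$-category whose objects are the oplax functors $\Or_k\lto C$, and whose arrows are the icons that are invertible at all edges of $\Delta^k$.
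\end{definition}

A map of $\Delta$ sends edges to edges or to identities. By Remark \ref{rem:space}, $W_k(C)$ is therefore functorial in $[k]\in\Delta^\op$. It is also functorial for oplax functors in $C$, by composition.

\begin{proposition}\label{prop:W}
The inclusion $NC_k\to W_k(C)$ induces an equivalence from $NC_k$ to the classifying space of $W_k(C)$. Hence $N$ extends to a functor on $\Cat^\oplax_\omega$. For every $F\colon C\lto D$, the map $NF$ agrees with $F$ on edges and is a stratified map $\ol{NC}\to ND$.
\end{proposition}
\begin{proof}
Let $H\in W_k(C)$. Apply Proposition \ref{prop:extend}(1) with $A$ the set of vertices, noting that $\Oplax(|A|,C)$ is a space by Remark \ref{rem:space}. It shows that the space of arrows $H\Rightarrow u$ in $W_k(C)$ with $u$ a functor is contractible. The first claim follows from Quillen's Theorem A.

Thus $NF(x)$ is the essentially unique functor $u$ with an arrow $Fx\Rightarrow u$ in $W_k(D)$. In particular, $NF$ agrees with $F$ on edges. If $k\ge3$ and $x$ is thin, we can apply Proposition \ref{prop:extend}(1) to $X=\Delta^k_t$, and we find that $u$ is thin. We conclude by Lemma \ref{lem:three}.
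\end{proof}

\begin{proposition}\label{prop:compatible}
For $F\colon C\lto D$, the canonical map $NG_F\to NC\times_{ND}ND^{[1]}=X_{NF}$ is an equivalence of stratified simplicial spaces over $NC\times ND$.
\end{proposition}
\begin{proof}
Fix $k$. Let $P$ be the space of triples $(x,\theta,\beta)$, where:
\begin{itemize}
\item $x\colon\Or_k\to C$ is a functor;
\item $\theta\colon Fx\Rightarrow u$ is an arrow of $W_k(D)$ whose target is a functor;
\item $\beta\colon u\Rightarrow v$ is an icon of functors.
\end{itemize}
The pairs $(x,\theta)$ form a space equivalent to $NC_k$, on which $(x,\theta)\mapsto u$ is the map $NF$. So $(x,\theta,\beta)\mapsto(x,\beta)$ is an equivalence $P\to(X_{NF})_k$. By Proposition \ref{prop:extend}(2), with $A$ the set of vertices, $(x,\theta,\beta)\mapsto(x,\beta\theta)$ is an equivalence $P\to(NG_F)_k$.

The pair $(\theta,\id_v)$ is an arrow $\beta\theta\Rightarrow\beta$ of $W_k(D^{[1]})$. It depends naturally on the point of $P$, and $\ev_0$ sends it to $\theta$. It is therefore a homotopy showing that the canonical map commutes with these two equivalences. So the canonical map is an equivalence of simplicial spaces.

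In dimensions at least $2$, thinness is detected on both sides by $p$ and $q$, by Proposition \ref{prop:glue}(4). Both sides are nerves, so their thin edges are the components of the degenerate edges.
\end{proof}

\begin{theorem}\label{thm:nerve}
For all $\omega$-categories $C$ and $D$, the map
\[
N\colon\Oplax(C,D)^\simeq\longrightarrow\Map(\ol{NC},ND)
\]
is an equivalence.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be the space of spans of functors $C\xleftarrow{p}G\xrightarrow{q}D$ in which $p$ is a local coreflection. By Proposition \ref{prop:sections}(2), there is a map
\[
a\colon\mathcal T\to\Oplax(C,D)^\simeq,\qquad(p,q)\mapsto qs,
\]
where $s$ is the initial oplax section of $p$. The constructions of Section \ref{s:glue} are given by pullbacks, so they depend functorially on $F$ and $f$. Using Lemma \ref{lem:rows} for the second one, they define maps
\[
\gamma\colon\Oplax(C,D)^\simeq\to\mathcal T,\quad F\mapsto G_F,\qquad\qquad \gamma'\colon\Map(\ol{NC},ND)\to\mathcal T,\quad f\mapsto G_f.
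\]
We claim that $a\gamma'$ is inverse to $N$.

We have $a\gamma\simeq\id$ by Proposition \ref{prop:glue}(3), and $\gamma'N\simeq\gamma$ by Proposition \ref{prop:compatible}. Hence $a\gamma'N\simeq\id$.

For the other composite, let $s$ be the initial oplax section of $G_f\to C$. Then $Na\gamma'(f)=Nq\circ Ns$. By Proposition \ref{prop:W}, $Ns$ is an initial simplicial section. So is the diagonal section of Theorem \ref{thm:glue}, whose composite with $Nq$ is $f$. The space of initial simplicial sections is contractible by Proposition \ref{prop:sections}(3), so the two sections agree coherently in $f$. Hence $Na\gamma'\simeq\id$.
\end{proof}

Together with Lemma \ref{lem:three}, this proves Theorem \ref{i:nerve}.

\begin{corollary}\label{cor:main}
For $2\le n\le\omega$ we have $\Comp_n^\oplax\simeq\Cat^\oplax_{(\infty,n)}$. For every complicial set $C$ there is an oplax functor $\iota\colon|C|\lto|\ol C|$ such that
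\[
\iota^*\colon\Icon(|\ol C|,D)\to\Oplax(|C|,D)
\]
is an equivalence for every $\omega$-category $D$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:rows} and Theorem \ref{thm:nerve}, both categories embed fully faithfully in stratified simplicial spaces. In both cases the image consists of the objects $\ol{NC}$ with $C$ an $(\infty,n)$-category. This gives the first claim.

The same results give an equivalence $\Map(|\ol C|,D)\simeq\Oplax(|C|,D)^\simeq$, natural in $D\in\Cat_\omega$. By the Yoneda lemma, it is given by composition with some $\iota$. Replacing $D$ by $D^K$ and using Remark \ref{rem:cotensor}, we see that $\Map(K,\iota^*)$ is an equivalence for every $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{i:cor}]
In the nerve of an $(\infty,2)$-category, every simplex of dimension at least $3$ is thin. So the first claim follows from Theorem \ref{i:nerve}.

For the second, let $B$ be the gaunt $k$-category with one cell in each dimension below $k$, whose $k$-cells form the monoid $\mathbb N$. The functor $\Or_k\to B$ sending the top cell to $1$ defines a simplicial map $N[k]=\Delta^k\to NB$. Every simplex of $NB$ of positive dimension other than $k$ is thin. The top simplex of $N[k]$ is thin, but its image is not. By Proposition \ref{prop:W}, the map does not come from an oplax functor.
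\end{proof}

\section{Oplax functors without normalisation}\label{s:un}

In this section we reduce general oplax functors to normalised ones by adjoining new identities. Recall that $\Oplax^{\mathrm{un}}(C,D)\subset\Fun_{/\Delta}(\Un C,\Un D)$ is the full subcategory of functors preserving cartesian arrows over interval inclusions.

\begin{definition}
For an $\omega$-category $C$, we define a subcategory $C^+\subset C\times\mathbb E$ as follows:
\begin{itemize}
\item It contains all objects.
\item Its $1$-cells are the pairs $(c,e)$ with $c$ arbitrary, and the pairs $(c,1)$ with $c$ invertible.
\item The category of maps from $(c,e)$ to any parallel $1$-cell of $C^+$ is the same as in $C\times\mathbb E$.
\item The category of maps from $(c,1)$ to $(c',1)$ is the space of invertible $2$-cells $c\Rightarrow c'$.
\end{itemize}
\end{definition}

These cells are closed under all compositions, since a composite of $1$-cells has label $1$ only if each factor does. By completeness, the degeneracy $C_0\to C_1^+$ is an equivalence onto the full subcategory of $1$-cells labelled $1$.

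\begin{lemma}\label{lem:plus}
For a complicial set $C$, the stratified simplicial set $C^+$ of the introduction is a complicial set representing $|C|^+$.
\end{lemma}
\begin{proof}
A functor $\Or_k\to|C|\times\mathbb E$ factors through $|C|^+$ if and only if all the atoms land in $|C|^+$. If the long edge of a face is labelled $1$, then so are all the edges of that face. So the condition says that the atom of each face of positive dimension whose long edge is labelled $1$ is invertible in $|C|$. By Lemma \ref{lem:cells}, this is the condition defining $C^+$.

Thus $N(|C|^+)$ is modelled by a levelwise union of components of $NC\times N\mathbb E$. This model is Reedy fibrant and its zeroth row is $C^+$. We conclude by Lemma \ref{lem:recognition}.
\end{proof}

The $1$-cells $(c,e)$ are initial for the projection $C^+\to C$. By Proposition \ref{prop:sections}(1), we may identify $\Un C$ with the full subcategory of $\Un C^+$ on the chains labelled only by $e$.

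\begin{proposition}\label{prop:un}
Restriction to $\Un C\subset\Un C^+$ is an equivalence $\Oplax(C^+,D)\to\Oplax^{\mathrm{un}}(C,D)$.
\end{proposition}
\begin{proof}
Replacing $D$ by $D^K$, it suffices to prove this on underlying spaces.

For $x\in C_k^+$, let $\sigma_x\colon[k]\to[l]$ be the surjection collapsing the edges of the chain that are labelled $1$. Then $x\simeq\sigma_x^*y$ for a chain $y$ in $\Un C$, which gives a cartesian arrow $\eta_x\colon x\to y$.

Let $z$ lie in $\Un C$. The edges of $u^*z$ labelled $1$ are exactly those collapsed by $u$. There is no $2$-cell $1\Rightarrow e$ in $\mathbb E$. So an arrow $x\to z$ over $u$ can exist only if $u=v\sigma_x$, and then $v$ is unique. The functor $\sigma_x^*$ is fully faithful, being a fibre product of identities and of copies of $C_0\to C_1^+$. Hence
\[
C_l^+(y,v^*z)\simeq C_k^+(x,u^*z).
\]
It follows that the arrows $\eta_x$ form the unit of a reflection $L\colon\Un C^+\to\Un C$.

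Consider the functors $H\colon\Un C^+\to\Un D$ over $\Delta$ which send every $\eta_x$ to a cartesian arrow. Restriction is an equivalence from the space of these functors to the space of all functors $F\colon\Un C\to\Un D$ over $\Delta$. Its inverse sends $F$ to the source of the cartesian lift, with target $FL$, of the image of $\eta$ in $\Delta$.

It remains to match the two conditions. If $H$ is a normalised oplax functor, then it preserves the cartesian arrows $\eta_x$, and its restriction $F$ preserves cartesian arrows over interval inclusions.

Conversely, suppose that $H$ and $F$ have these two properties. Let $w\colon x'\to x$ be cartesian over an idle map $u$. Factor the idle map $\sigma_xu$ as $\kappa\sigma'$, with $\sigma'$ surjective and $\kappa$ an interval inclusion. Then $x'\simeq\sigma'^*\kappa^*y$, and $\kappa^*y$ lies in $\Un C$. So $\sigma'=\sigma_{x'}$, and $Lw$ is the cartesian arrow $\kappa^*y\to y$. In the equation
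\[
H(\eta_x)\circ H(w)\simeq F(Lw)\circ H(\eta_{x'}),
\]
every arrow other than $H(w)$ is now known to be cartesian. Hence $H(w)$ is cartesian too.
\end{proof}

\begin{theorem}\label{thm:un}
For every complicial set $C$ and every $\omega$-category $D$, there is an equivalence
\[
\Oplax^{\mathrm{un}}(|C|,D)\simeq\Icon\bigl(|\ol{C^+}|,D\bigr),
\]
natural in $D$.
\end{theorem}
\begin{proof}
Combine Proposition \ref{prop:un}, Lemma \ref{lem:plus} and Corollary \ref{cor:main}.
\end{proof}

\begin{thebibliography}{BGLS}
\small
\bibitem[Ab]{Ab} F.~Abell\'an, \emph{Comparing lax functors of $(\infty,2)$-categories}, arXiv:2311.12746.
\bibitem[BFB]{BFB} M.~Bullejos, E.~Faro and V.~Blanco, \emph{A full and faithful nerve for 2-categories}, Appl. Categ. Structures 13 (2005).
\bibitem[BGLS]{BGLS} M.~Buckley, R.~Garner, S.~Lack and R.~Street, \emph{The Catalan simplicial set}, arXiv:1309.6120.
\bibitem[Bu]{Bu} M.~Buckley, \emph{The Catalan simplicial set II}, arXiv:1411.7107.
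\bibitem[Ca]{Ca} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.
\bibitem[Du]{Du} J.~Duskin, \emph{Simplicial matrices and the nerves of weak $n$-categories I: nerves of bicategories}, Theory Appl. Categ. 9 (2002).
\bibitem[Ga]{Ga} A.~Gagna, \emph{On a notion of oplax 3-functor}, arXiv:2004.14220.
\bibitem[GH]{GH} D.~Gepner and H.~Heine, \emph{An oriented Street--Roberts conjecture}, arXiv:2606.29373.
\bibitem[GHL]{GHL} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Gray tensor products and lax functors of $(\infty,2)$-categories}, Adv. Math. 391 (2021).
\bibitem[Gl]{Gl} J.~Glo{\ss}ner, \emph{A model independent universal property for the lax 2-functor classifier}, arXiv:2510.27557.
\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, American Mathematical Society, 2017.
\bibitem[Ho]{Ho} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.
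\bibitem[JFS]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017).
\bibitem[Ke]{Ke} G.~M.~Kelly, \emph{Doctrinal adjunction}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974.
\bibitem[La1]{La1} S.~Lack, \emph{Limits for lax morphisms}, Appl. Categ. Structures 13 (2005).
\bibitem[La2]{La2} S.~Lack, \emph{Icons}, Appl. Categ. Structures 18 (2010).
\bibitem[Lo1]{Lo1} F.~Loubaton, \emph{The complicial model of $(\infty,\omega)$-categories}, arXiv:2207.08504.
\bibitem[Lo2]{Lo2} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.
\bibitem[LR]{LR} F.~Loubaton and J.~Ruit, \emph{On the squares functor and the Gaitsgory--Rozenblyum conjectures}, arXiv:2507.07807.
\bibitem[Ma]{Ma} Y.~Maehara, \emph{Orientals as free weak $\omega$-categories}, arXiv:2102.09736.
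\bibitem[Nu]{Nu} J.~Nuiten, \emph{On straightening for Segal spaces}, arXiv:2108.11431.
\bibitem[OR1]{OR1} V.~Ozornova and M.~Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. 20 (2020).
\bibitem[OR2]{OR2} V.~Ozornova and M.~Rovelli, \emph{A Quillen adjunction between globular and complicial approaches to $(\infty,n)$-categories}, Adv. Math. 421 (2023).
\bibitem[Ri]{Ri} E.~Riehl, \emph{Complicial sets, an overture}, in 2016 MATRIX Annals, Springer, 2018.
\bibitem[Ste]{Ste} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).
\bibitem[Str]{Str} R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra 49 (1987).
\bibitem[Ve1]{Ve1} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. 219 (2008).
\bibitem[Ve2]{Ve2} D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. 193 (2008).
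\end{thebibliography}

\end{document}
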